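\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Asymmetric sum-product theorems for Katz-Tao sets]{An elementary proof of the asymmetric sum-product theorems for Katz-Tao sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Orponen's two asymmetric sum-product theorems for Katz-Tao sets. The original proof starts from the $ABC$ theorem of Orponen and Shmerkin. Ours uses no sum-product, projection or incidence theorem, and yields the $ABC$ theorem as a by-product. It combines an exponential sum estimate for binary Cantor sets with a counting argument for sets of integers.
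\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\delta \in 2^{-\N}$, and let $A,B,C \subset \delta\Z \cap [0,1]$ be non-empty. The discretised $ABC$ sum-product problem is to decide when some set $A + cB$, with $c \in C$, is much larger than $A$ at scale $\delta$. Write $|H|_{\delta}$ for the number of dyadic $\delta$-intervals meeting $H$. We call $c \in \R$ \emph{$\epsilon$-expanding} if
\[
|\{a + cb : (a,b) \in G\}|_{\delta} \geq \delta^{-\epsilon}|A| \quad \text{for all } G \subset A \times B \text{ with } |G| \geq \delta^{\epsilon}|A||B|.
\]
Cardinality alone cannot guarantee such a point, as short intervals show. Two non-concentration conditions are in common use.

\begin{definition}
A set $P \subset \delta\Z$ is a \emph{Frostman $(\delta,s,K)$-set} if $|P \cap B(x,r)| \leq Kr^{s}|P|$ for all $x \in \R$ and $r \geq \delta$. It is a \emph{Katz-Tao $(\delta,s)$-set} if $|P \cap B(x,r)| \leq (r/\delta)^{s}$ for all $x \in \R$ and $r \geq \delta$.
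\end{definition}

Under Frostman conditions, the problem was solved by Orponen and Shmerkin \cite[Theorem 1.7]{OS}. We quote their \emph{$ABC$ theorem} in the form given in \cite{O}.

\begin{thm}\label{t:ABC}
Given $\alpha \in [0,1)$ and $\beta,\gamma > 0$ with $\beta + \gamma > \alpha$, there is $\chi > 0$ with the following property for all small enough $\delta$. If $|A| \leq \delta^{-\alpha}$, $B$ is a Frostman $(\delta,\beta,\delta^{-\chi})$-set, and $C$ is a Frostman $(\delta,\gamma,\delta^{-\chi})$-set, then $C$ contains a $\chi$-expanding point.
\end{thm}

Orponen \cite{O} then found the sharp condition for Katz-Tao sets, which may have small diameter and need not have maximal cardinality. Our aim is a simple proof of his main theorem, which reads as follows.

\begin{thm}\label{t:main}
Given $\alpha \in (0,1)$, $\beta,\gamma \in [\alpha,1]$ and $\eta > 0$, there is $\epsilon > 0$ with the following property for all small enough $\delta$. Suppose that
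\begin{itemize}
\item[(A)] $A$ is a Katz-Tao $(\delta,\alpha)$-set;
\item[(B)] $B$ is a Katz-Tao $(\delta,\beta)$-set;
\item[(C)] $C$ is a Katz-Tao $(\delta,\gamma)$-set;
\item[($\Pi$)] $|B|^{\gamma}|C|^{\beta}\delta^{\beta\gamma} \geq \delta^{-\eta}$.
\end{itemize}
Then $C$ contains an $\epsilon$-expanding point.
\end{thm}

\begin{remark}
Here and below, the threshold for $\delta$ depends only on the listed exponents. Our proof of Theorem \ref{t:main} gives the explicit value $\epsilon = \exp(-O(\min\{\alpha\eta,1 - \alpha\}^{-2}))$.
\end{remark}

The same argument proves the second theorem of \cite{O}, in which $B$ satisfies no spacing condition.

\begin{thm}\label{t:second}
Given $\alpha \in (0,1)$, $\gamma \in [\alpha,1]$ and $\eta > 0$, there is $\epsilon > 0$ with the following property for all small enough $\delta$. Suppose that
\begin{itemize}
\item[(A)] $A$ is a Katz-Tao $(\delta,\alpha)$-set;
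\item[(C)] $C$ is both a Katz-Tao $(\delta,\gamma)$-set and a Frostman $(\delta,\eta,\delta^{-\epsilon})$-set;
\item[($\Pi$)] $|B|^{\gamma}|C|^{\alpha}\delta^{\alpha\gamma} \geq \delta^{-\eta}$.
\end{itemize}
Then $C$ contains an $\epsilon$-expanding point.
\end{thm}

\subsection{Related work}
In \cite{O}, Theorems \ref{t:main} and \ref{t:second} are derived from Theorem \ref{t:ABC}. The derivation uses two multi-scale decompositions, the asymmetric Balog-Szemer\'edi-Gowers theorem, and the Pl\"unnecke-Ruzsa inequality. The proof of Theorem \ref{t:ABC} in \cite{OS} rests in turn on a radial projection theorem, on Furstenberg set estimates, and finally on Bourgain's projection theorem \cite{Bo}. None of these results is needed here.

Bourgain's theorem now has a short proof, due to O'Regan, Shmerkin and Wang \cite{OSW}. Stronger quantitative bounds for Katz-Tao sets appear in \cite{DO,OS2,WW}. They require either a Frostman condition on $C$ or a special relation between the exponents, and they depend on the solution of the Furstenberg set problem.

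Several ideas below come from earlier work.
\begin{itemize}
\item Comparing the scales at which the sets branch is the strategy of Bourgain \cite{Bo}. Orponen \cite{O24} used it for the $ABC$ problem in the range $\gamma > (\alpha - \beta)/(1 - \beta)$. Lemma \ref{l:tree} is a crude form of the uniformisation used in those papers.
\item The link between sum-product estimates and multilinear exponential sums is also due to Bourgain \cite{Bo}. Proposition \ref{p:aux} is a relative of the Fourier decay theorem of Orponen, de Saxc\'e and Shmerkin \cite{OdSS}, which they deduce from an expansion estimate in \cite{OS}. We prove the exponential sum bound first, and deduce expansion from it.
\item Lemma \ref{l:two} is a simple instance of Dolgopyat's method, as used by Dyatlov and Jin \cite{DJ} for the fractal uncertainty principle.
\item Lemma \ref{l:count} is a robust version of an inequality of Besicovitch \cite{Be} and Mann \cite{Ma} on the density of sums of sets of integers.
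\end{itemize}
It is reported in \cite{OS} that Eberhard and Varj\'u also solved the $ABC$ problem, using entropy and additive combinatorics. We have not seen their argument, and it may overlap with ours.

\subsection{Proof and paper outline}
Section \ref{s:prelim} contains three standard lemmas. The first says that if $C$ has no expanding point, then $e^{2\pi i xyz/\delta}$ has a large average. Here $y$ ranges over a translate of $B$, $z$ ranges over $C$, and $x$ is distributed according to the squared Fourier transform of $A$. The second lemma lets us replace these three distributions by binary Cantor sets, which branch at scales $q^{-i}$, $q^{-j}$, $q^{-k}$ with $i \in S$, $j \in T$, $k \in R$. The third is a covering lemma.

Section \ref{s:aux} is the core of the paper. Write $\delta \approx q^{-m}$, and call $(i,j,k)$ a resonance if $i + j + k \in \{m,m + 1\}$. For fixed $j$, resonances force cancellation at a rate exponential in their number. So there can only be $o(m^{2})$ resonances in total. A direct count shows that this severely restricts $R,S,T$. The outcome is Proposition \ref{p:aux}, from which Theorems \ref{t:main}, \ref{t:second} and \ref{t:ABC} follow in a few lines each (Sections \ref{s:main}--\ref{s:ABC}).

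\section{Preliminaries}\label{s:prelim}

We write $e(t) := e^{2\pi i t}$, and $\E_{x \in X}$ for the average over a finite set $X$. For $S \subset \N = \{1,2,\ldots\}$, let $S(n) := |\{i \in S : i \leq n\}|$. For Borel probability measures $\lambda,\mu,\nu$ on $\R$, put
\begin{align*}
Q_{\mu}(r) &:= \sup_{x \in \R} \mu([x,x + r]),\\
\Lambda(\lambda,\mu,\nu) &:= \operatorname{Re} \iiint e(xyz/\delta) \, d\lambda(x) \, d\mu(y) \, d\nu(z).
\end{align*}

\subsection{From small sumsets to a trilinear integral}

\begin{lemma}\label{l:fourier}
Assume that $\delta^{\epsilon} \leq 1/5$ and that $C$ has no $\epsilon$-expanding point. Let $\nu$ be the uniform probability measure on $C$. Then there are a probability measure $\lambda$ on $[-\frac12,\frac12]$, and a translate $\mu$ of the uniform probability measure on $B$, such that $\Lambda(\lambda,\mu,\nu) \geq \delta^{4\epsilon}$ and
\begin{equation}\label{e:lambda}
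Q_{\lambda}(r) \leq 5r \max_{a \in A} |A \cap B(a,\delta/r)|, \qquad 0 < r \leq 1.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_{A}(x) := \sum_{a \in A} e(ax/\delta)$, and define $f_{B}$ likewise. Let $\lambda$ have density $|f_{A}|^{2}/|A|$ on $[-\frac12,\frac12]$. Its mass is $1$, since $A/\delta \subset \Z$. We use the Fej\'er pair
\[
\varphi(x) := \max\{1 - 2|x|,0\}, \qquad \psi(s) := \int \varphi(x)e(sx) \, dx = \frac{2\sin^{2}(\pi s/2)}{(\pi s)^{2}},
\]
noting that $\mathbf{1}_{[-1,1]} \leq 5\psi$.

Fix $c \in C$, and a set $G$ which shows that $c$ is not $\epsilon$-expanding. By Cauchy-Schwarz, at least $\delta^{3\epsilon}|A||B|^{2}$ pairs $((a,b),(a',b')) \in G^{2}$ satisfy $|a - a' + c(b - b')| \leq \delta$. Hence
\[
\tfrac15 \delta^{3\epsilon}|A||B|^{2} \leq \sum_{a,a',b,b'} \psi\Big(\frac{a - a' + c(b - b')}{\delta}\Big) = \int \varphi(x)|f_{A}(x)|^{2}|f_{B}(cx)|^{2} \, dx.
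\]
As $\varphi \leq \mathbf{1}_{[-1/2,1/2]}$, we get $\int |f_{B}(cx)|^{2} \, d\lambda(x) \geq \delta^{4\epsilon}|B|^{2}$. Average over $c \in C$, and expand the square as a sum over $b,b' \in B$. For some $b'$, the uniform measure $\mu$ on $B - b'$ then satisfies $\Lambda(\lambda,\mu,\nu) \geq \delta^{4\epsilon}$.

Finally, if $I$ is an interval with centre $x_{0}$ and length $r$, Fourier inversion gives
\[
\lambda(I) \leq \frac{5}{|A|}\int \psi\Big(\frac{x - x_{0}}{r}\Big)|f_{A}(x)|^{2} \, dx \leq \frac{5r}{|A|}\sum_{a,a' \in A} \varphi\Big(\frac{r(a - a')}{\delta}\Big),
\]
and \eqref{e:lambda} follows.
\end{proof}

\subsection{Trees}
Fix an integer $q \geq 16$.

\begin{definition}
Let $S \subset \N$ be finite. An \emph{$S$-tree} is a set $Y = \{y(\omega) : \omega \in \{0,1\}^{S}\} \subset \R$ such that
\[
q^{-i} \leq |y(\omega) - y(\omega')| \leq q^{1 - i}
\]
whenever $i \in S$ is the smallest index with $\omega_{i} \neq \omega_{i}'$. An $\emptyset$-tree is a single point.
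\end{definition}

We will repeatedly use the following observation. If $S' \subset S$, then fixing the coordinates in $S \setminus S'$ partitions an $S$-tree into $S'$-trees.

\begin{lemma}\label{l:tree}
Let $m \in \N$, let $\mu$ be a probability measure on an interval of length $1$, and let $E$ be a Borel set with $\mu(E) > 0$. Then $E$ contains an $S$-tree, where $S \subset \{1,\ldots,m\}$ satisfies
\[
q^{S(n)}Q_{\mu}(q^{-n}) \geq 4^{-m}\mu(E), \qquad 0 \leq n \leq m.
\]
\end{lemma}

\begin{proof}
Partition the given interval into $q^{n}$ equal intervals, called \emph{$n$-cells}. Let $E_{m}$ be the part of $E$ in the interval. Given $E_{i}$ with $i \geq 1$, call an $(i - 1)$-cell \emph{split} if $E_{i}$ meets two of its children which are not adjacent. Let $E_{i - 1}$ be the part of $E_{i}$ in the split cells, or the part in the other cells, whichever has larger measure. In the first case, put $i$ in $S$. Then $\mu(E_{0}) \geq 2^{-m}\mu(E)$.

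Let $I$ be an $(i - 1)$-cell meeting $E_{0}$. In passing from $E_{i}$ to $E_{0}$ we only discard whole $(i - 1)$-cells, so $E_{0} \cap I = E_{i} \cap I$. Thus $E_{0}$ meets two non-adjacent children of $I$ if $i \in S$, and at most two children of $I$ otherwise. It follows that $E_{0}$ meets at most $2^{n}q^{S(n)}$ of the $n$-cells, which gives the inequality.

To find the tree, descend from the $0$-cell through cells meeting $E_{0}$. Select two non-adjacent children at each step $i \in S$, and one child at the other steps. Then take one point of $E_{0}$ from each selected $m$-cell.
\end{proof}

\subsection{A covering lemma}
Let $E \subset \N$ be finite and $s > 0$. We call $k \in \N$ \emph{$s$-heavy for $E$} if $|E \cap [k,k + L)| > sL$ for some $L \in \N$. The next statement is a discrete form of F.~Riesz's rising sun lemma.

\begin{lemma}\label{l:cover}
For each $n \in \N$ there is an integer $n' \geq n$ such that at most $E(n')/s - (n' - n)$ of the points $1,\ldots,n$ are $s$-heavy for $E$. In particular, at most $|E|/s$ points of $\N$ are $s$-heavy for $E$.
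\end{lemma}

\begin{proof}
Repeatedly take the smallest heavy point $k \leq n$ not yet covered, and cover it by an interval $[k,k + L)$ as in the definition. Let $n'$ be the maximum of $n$ and the covered integers. The intervals are disjoint, so their total length is at most $E(n')/s$. They cover the heavy points up to $n$, and also the integers in $(n,n']$.
\end{proof}

\section{An auxiliary proposition}\label{s:aux}

\begin{proposition}\label{p:aux}
Given $\alpha \in (0,1)$ and $\kappa > 0$, there are $\epsilon_{0} \in (0,\kappa]$ and $\delta_{0} > 0$ such that the following holds for all $\delta \in (0,\delta_{0}]$ and $K > 0$. Let $\lambda,\mu,\nu$ be probability measures, each supported on an interval of length $1$. Assume that $\Lambda(\lambda,\mu,\nu) \geq \delta^{\epsilon_{0}}$, and that
\begin{equation}\label{e:hyp}
Q_{\lambda}(r) \leq \delta^{-\epsilon_{0}}r^{1 - \alpha} \quad \text{and} \quad Q_{\nu}(r) \leq Kr^{\alpha} \qquad \text{for all } r \in [\delta,1].
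\end{equation}
Then there exists $r \in [\delta,1]$ such that
\begin{equation}\label{e:concl}
Q_{\nu}(r) \geq \delta^{\kappa} \quad \text{and} \quad Q_{\mu}(\delta/r) \geq \frac{\delta^{\kappa}}{Kr^{\alpha}}.
\end{equation}
\end{proposition}

Given $R,S,T \subset \{1,\ldots,m\}$, a \emph{resonance} is a triple $(i,j,k) \in S \times T \times R$ with $i + j + k \in \{m,m + 1\}$. We first show that resonances cause cancellation, and then we count them.

\subsection{Cancellation on trees}

\begin{lemma}\label{l:two}
Let $X$ be an $R$-tree and $Y$ an $S$-tree. If $\ell \in \Z$ and $t \in \R$ satisfy $q^{-6} \leq |t|q^{-\ell} \leq q^{-3}$, then
\[
|\E_{x \in X}\E_{y \in Y} \, e(txy)| \leq \exp(-q^{-14}|S \cap (\ell - R)|).
\]
\end{lemma}

\begin{proof}
Some residue class modulo $13$ meets $S \cap (\ell - R)$ in a set $S'$ of size at least $|S \cap (\ell - R)|/13$. Partition $Y$ into $S'$-trees, and $X$ into $(\ell - S')$-trees. Since $q \geq 13$, it suffices to prove the following claim. If $S$ is $13$-separated and $R = \ell - S$, then for every $g \colon Y \to \mathbb{C}$,
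\begin{equation}\label{e:induct}
\|F\|_{L^{2}(X)} \leq (1 - q^{-13})^{|S|}\|g\|_{\infty}, \quad \text{where } F(x) := \E_{y \in Y} \, g(y)e(txy).
\end{equation}
All $L^{2}$-norms here refer to uniform probability measures.

We use induction on $|S|$, the case $S = \emptyset$ being trivial. Let $i := \min S$, so that $k := \ell - i = \max R$. The $i$-th coordinate splits $Y$ into two $(S \setminus \{i\})$-trees $Y_{0},Y_{1}$, each of diameter at most $q^{-i - 12}$. The $k$-th coordinate splits $X$ into an $(R \setminus \{k\})$-tree $X_{0}$ and a set
\[
\{x + h : x \in X_{0}\}, \quad \text{where } h = h(x) \text{ and } q^{-k} \leq |h| \leq q^{1 - k}.
\]
For $b \in \{0,1\}$, pick $y_{b} \in Y_{b}$ and let $F_{b}(x) := \E_{y \in Y_{b}} \, g(y)e(txy)$. Then $F = \frac12(F_{0} + F_{1})$. By induction, $\|F_{b}\|_{L^{2}(X_{0})} \leq N := (1 - q^{-13})^{|S| - 1}\|g\|_{\infty}$.

For $x \in X_{0}$, expanding $e(th(y - y_{b}))$ in a Taylor series gives
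\[
F_{b}(x + h) = e(thy_{b})\Big[F_{b}(x) + \sum_{n \geq 1} \frac{(2\pi \sqrt{-1} \, th)^{n}}{n!} \, \E_{y \in Y_{b}} (y - y_{b})^{n}g(y)e(txy)\Big].
\]
Apply the induction hypothesis to each function $(y - y_{b})^{n}g(y)$. Since $|t| \cdot q^{1 - k} \cdot q^{-i - 12} \leq q^{-14}$, the series has $L^{2}(X_{0})$-norm at most $(\exp(2\pi q^{-14}) - 1)N \leq q^{-13}N$. Therefore $\|F - \tilde{F}\|_{L^{2}(X)} \leq q^{-13}N$, where for $x \in X_{0}$ we set
\[
\tilde{F}(x) := \frac{F_{0}(x) + F_{1}(x)}{2}, \qquad \tilde{F}(x + h) := \frac{e(thy_{0})F_{0}(x) + e(thy_{1})F_{1}(x)}{2}.
\]
The phase difference $\phi := th(y_{1} - y_{0})$ satisfies $q^{-6} \leq |\phi| \leq q^{-1}$. Using $|1 + e(\phi)| = 2\cos \pi\phi$, we obtain
\begin{align*}
|\tilde{F}(x)|^{2} + |\tilde{F}(x + h)|^{2} &\leq \tfrac12\big(|F_{0}(x)|^{2} + |F_{1}(x)|^{2}\big) + |F_{0}(x)||F_{1}(x)|\cos \pi\phi\\
&\leq \cos^{2}(\pi\phi/2)\big(|F_{0}(x)|^{2} + |F_{1}(x)|^{2}\big).
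\end{align*}
Now $\cos(\pi\phi/2) \leq 1 - \phi^{2} \leq 1 - q^{-12}$, so averaging over $x \in X_{0}$ gives $\|\tilde{F}\|_{L^{2}(X)} \leq (1 - q^{-12})N$. Hence $\|F\|_{L^{2}(X)} \leq (1 - q^{-12} + q^{-13})N \leq (1 - q^{-13})N$, which is \eqref{e:induct}.
\end{proof}

\begin{lemma}\label{l:three}
Assume $q^{4} \leq \delta q^{m} < q^{5}$. Let $X,Y,Z$ be an $R$-tree, an $S$-tree and a $T$-tree, where $R,S,T \subset \{1,\ldots,m\}$. If there are at least $\tau m^{2}$ resonances, then
\[
|\E_{x \in X}\E_{y \in Y}\E_{z \in Z} \, e(xyz/\delta)| \leq 2\exp(-q^{-14}\tau m/8).
\]
\end{lemma}

\begin{proof}
Let $T'$ consist of those $j \in T$ which occur in at least $\tau m/2$ resonances. No $j$ occurs in more than $2m$, so $|T'| \geq \tau m/4$. Partition $Z$ into $T'$-trees. It suffices to prove the bound for each such tree $Z'$.

Let $z,z' \in Z'$ be distinct. Then $q^{-j} \leq |z - z'| \leq q^{1 - j}$ for some $j \in T'$. One of the two numbers $\ell \in \{m - j,m + 1 - j\}$ satisfies $|S \cap (\ell - R)| \geq \tau m/4$. For either of them, $t := (z - z')/\delta$ satisfies $q^{-6} \leq |t|q^{-\ell} \leq q^{-3}$. By Cauchy-Schwarz and Lemma \ref{l:two},
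\begin{align*}
|\E_{x,y}\E_{z \in Z'} \, e(xyz/\delta)|^{2} &\leq \E_{z,z' \in Z'} |\E_{x,y} \, e(xy(z - z')/\delta)|\\
&\leq 2^{-\tau m/4} + \exp(-q^{-14}\tau m/4),
\end{align*}
where the first term accounts for $z = z'$. The lemma follows.
\end{proof}

\subsection{Counting resonances}
The idea of the next proof is to reflect $S$ and superimpose it on $T$. The resulting pattern breaks into blocks, each a run of points of $T$ followed by a run of reflected points of $S$. A block with $p$ points produces $p$ distinct differences. If there are few resonances, these differences mostly avoid $R$, so the block has density at most about $\alpha$.

\begin{lemma}\label{l:count}
Let $\alpha \in (0,1)$, $0 < \theta < 1 - \alpha$, $m \geq 4/\theta$ and $d \in \R$. Assume that $R,S,T \subset \{1,\ldots,m\}$ have at most $\theta^{4}m^{2}/4$ resonances, and that
\begin{equation}\label{e:dens}
R(n) \geq (1 - \alpha)n - \theta^{2}m/4 \quad \text{and} \quad T(n) \geq \alpha n - d, \qquad 0 \leq n \leq m.
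\end{equation}
Then there exists $u \in \{0,\ldots,m\}$ such that
\[
T(u) \leq \theta m \quad \text{and} \quad S(m - u) + \alpha u \leq d + 6\theta m.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choosing an origin in $R$.} Let $E := \{1,\ldots,m\} \setminus R$. Then $E(n') \leq \alpha n' + \theta^{2}m/4$ for all $n' \geq 0$. Apply Lemma \ref{l:cover} with $n := \lfloor \theta m \rfloor \geq 3\theta m/4$. The number of points $k \leq \theta m$ which are not $(\alpha + \theta)$-heavy for $E$ is at least
\[
n' - \frac{E(n')}{\alpha + \theta} \geq \frac{\theta n' - \theta^{2}m/4}{\alpha + \theta} \geq \frac{\theta^{2}m}{2}.
\]

For $i \in S$, let $R_{i} \subset R$ be the set of third coordinates of the resonances with first coordinate $i$. For $j \in T$, define $R^{j}$ similarly, using the resonances with second coordinate $j$. These sets have total size at most $\theta^{4}m^{2}/2$. By Lemma \ref{l:cover}, their numbers of $\theta$-heavy points add up to at most $\theta^{3}m^{2}/2$. By averaging, we can therefore fix $k \leq \theta m$ which is not $(\alpha + \theta)$-heavy for $E$, and is $\theta$-heavy for at most $\theta m$ of the sets $R_{i},R^{j}$.

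Delete the corresponding indices $i$ and $j$, at most $\theta m$ in all, to obtain $S' \subset S$ and $T' \subset T$. Then
\begin{equation}\label{e:light}
|(E \cup R_{i} \cup R^{j}) \cap [k,k + L)| \leq (\alpha + 3\theta)L, \qquad i \in S', \ j \in T', \ L \in \N.
\end{equation}
Taking $L = 1$ in the definition of heaviness also shows that $k \in R$, and that $k \notin R_{i}$ for $i \in S'$. Consequently the reflected set
\[
\bar{S} := \{m + 1 - k - i : i \in S'\} \subset (-\infty,m - k]
\]
is disjoint from $T'$.

\emph{Step 2: one block.} A \emph{block} is a sequence
\[
t_{1} < \dots < t_{p} < s_{1} < \dots < s_{p'}, \qquad p,p' \geq 1, \ t_{a} \in T', \ s_{b} \in \bar{S}.
\]
Its \emph{length} is $L := s_{p'} - t_{1} + 1$. We claim that $p + p' \leq (\alpha + 3\theta)L$. The $p + p'$ integers
\[
k + s_{1} - t_{a} - 1 \quad (1 \leq a \leq p), \qquad k + s_{b} - t_{1} \quad (1 \leq b \leq p')
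\]
are distinct, and lie in $[k,k + L) \subset [1,m]$. Write $i_{b} := m + 1 - k - s_{b} \in S'$. Then
\[
i_{1} + t_{a} + (k + s_{1} - t_{a} - 1) = m \quad \text{and} \quad i_{b} + t_{1} + (k + s_{b} - t_{1}) = m + 1.
\]
So each of our integers which lies in $R$ belongs to $R_{i_{1}} \cup R^{t_{1}}$. The others lie in $E$, and the claim follows from \eqref{e:light}.

\emph{Step 3: summing over blocks.} Let $u \in \{0,\ldots,m\}$ be maximal with $T'(u) = 0$. Then $T(u) \leq \theta m$. Let $v := \max(\bar{S} \cup \{u\}) \leq m$. If $v > u$, list the points of $T' \cup \bar{S}$ in $(u,v]$ in increasing order. The list starts with $u + 1 \in T'$ and ends with $v \in \bar{S}$. Cut it wherever a point of $\bar{S}$ is followed by a point of $T'$. The pieces are blocks of total length at most $v - u$, so Step 2 gives
\[
T'(v) + |\bar{S} \cap (u,v]| \leq (\alpha + 3\theta)(v - u) \leq \alpha(v - u) + 3\theta m.
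\]
This also holds if $v = u$, since then the left-hand side vanishes. On the other hand,
\[
T'(v) \geq \alpha v - d - \theta m \quad \text{and} \quad |\bar{S} \cap (u,v]| = S'(m - k - u) \geq S(m - u) - 2\theta m.
\]
Combining the three inequalities completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:aux}}
Set
\[
\theta := \frac{\min\{\kappa,1 - \alpha\}}{8}, \quad \sigma := \frac{\theta^{2}}{12}, \quad \tau := \frac{\theta^{4}}{4}, \quad q := \lceil 16^{1/\sigma} \rceil, \quad \epsilon_{0} := \frac{\tau}{10q^{15}}.
\]
Define $m \in \N$ by $q^{4} \leq \delta q^{m} < q^{5}$. Note that $4 \leq q^{\sigma/2}$ and $\epsilon_{0} \leq \sigma/4$. So for small $\delta$ we have $m \geq 4/\theta$, and both $q^{5}$ and $8 \cdot 4^{m}\delta^{-\epsilon_{0}}$ are at most $q^{\sigma m}$.

The function $x \mapsto \operatorname{Re}\iint e(xyz/\delta) \, d\mu(y) \, d\nu(z)$ is at most $1$, and its $\lambda$-integral is at least $\delta^{\epsilon_{0}}$. Hence it is at least $\delta^{\epsilon_{0}}/2$ on a set of $\lambda$-measure at least $\delta^{\epsilon_{0}}/2$. Take an $R$-tree $X$ in this set by Lemma \ref{l:tree}, and replace $\lambda$ by the uniform measure on $X$. After this, $\Lambda \geq \delta^{\epsilon_{0}}/2$. Do the same with $\mu$, and then with $\nu$. We obtain an $S$-tree $Y$ and a $T$-tree $Z$ such that
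\begin{equation}\label{e:large}
\operatorname{Re} \E_{x \in X}\E_{y \in Y}\E_{z \in Z} \, e(xyz/\delta) \geq \delta^{\epsilon_{0}}/8.
\end{equation}
All three trees were found in sets of measure at least $\delta^{\epsilon_{0}}/8$. So the original measures satisfy
\begin{equation}\label{e:branch}
\min\big\{q^{R(n)}Q_{\lambda}(q^{-n}), \ q^{S(n)}Q_{\mu}(q^{-n}), \ q^{T(n)}Q_{\nu}(q^{-n})\big\} \geq q^{-\sigma m}
\end{equation}
for $0 \leq n \leq m$. Apply \eqref{e:hyp} with $r = \max\{q^{-n},\delta\} \leq q^{5 - n}$. Together with \eqref{e:branch}, this gives
\[
R(n) \geq (1 - \alpha)n - 3\sigma m \quad \text{and} \quad T(n) \geq \alpha n - \log_{q} K - 2\sigma m.
\]
Thus \eqref{e:dens} holds with $d := \log_{q} K + 2\sigma m$.

There are fewer than $\tau m^{2}$ resonances. Otherwise Lemma \ref{l:three}, and the inequality $m \geq \ln(1/\delta)/q$, would bound the left-hand side of \eqref{e:large} by $2\delta^{5\epsilon_{0}/4}$, which is impossible for small $\delta$. We may therefore take $u$ from Lemma \ref{l:count}. By \eqref{e:branch} and $3\sigma \leq \theta$,
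\[
Q_{\nu}(q^{-u}) \geq q^{-2\theta m} \quad \text{and} \quad Q_{\mu}(q^{u - m}) \geq K^{-1}q^{\alpha u}q^{-7\theta m}.
\]
For small $\delta$ we have $q^{-7\theta m} \geq (q^{-5}\delta)^{7\theta} \geq \delta^{\kappa}$. Finally, $r := \max\{q^{-u},\delta\}$ satisfies $r \geq q^{-u}$ and $\delta/r \geq q^{u - m}$, so \eqref{e:concl} holds. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Let $\epsilon_{0}$ be given by Proposition \ref{p:aux} for $\alpha$ and $\kappa := \alpha\eta/2$, and set $\epsilon := \epsilon_{0}/4$. Assume that $C$ has no $\epsilon$-expanding point, and take $\lambda,\mu,\nu$ from Lemma \ref{l:fourier}. Write
\[
r_{B} := \delta|B|^{1/\beta} \quad \text{and} \quad r_{C} := \delta|C|^{1/\gamma}.
\]
Condition $(\Pi)$ says that $(r_{B}r_{C}/\delta)^{\beta\gamma} \geq \delta^{-\eta}$, so $r_{B}r_{C}/\delta \geq \delta^{-\eta}$.

Let $r \in [\delta,1]$. By (B) and $\beta \geq \alpha$, we have $Q_{\mu}(r) \leq \min\{1,(r/r_{B})^{\beta}\} \leq (r/r_{B})^{\alpha}$. Similarly, (C) gives the second inequality below, while (A) and \eqref{e:lambda} give the first:
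\begin{equation}\label{e:KT}
Q_{\lambda}(r) \leq 5r^{1 - \alpha} \quad \text{and} \quad Q_{\nu}(r) \leq (r/r_{C})^{\alpha}.
\end{equation}
For small $\delta$, Proposition \ref{p:aux} now applies with $K := r_{C}^{-\alpha}$. It yields $r \in [\delta,1]$ such that
\[
\delta^{\alpha\eta/2}\Big(\frac{r_{C}}{r}\Big)^{\alpha} \leq Q_{\mu}(\delta/r) \leq \Big(\frac{\delta}{r \, r_{B}}\Big)^{\alpha}.
\]
Hence $r_{B}r_{C}/\delta \leq \delta^{-\eta/2}$, a contradiction. \qed

\section{Proof of Theorem \ref{t:second}}\label{s:second}

Decreasing $\eta$ weakens the hypotheses, so we may assume $\eta \leq 1$. Argue as in Section \ref{s:main}, now with $\kappa := \eta^{2}/4$. The bounds \eqref{e:KT} still hold, so Proposition \ref{p:aux} gives $r \in [\delta,1]$ satisfying \eqref{e:concl} with $K = r_{C}^{-\alpha}$.

The Frostman condition gives $\delta^{\kappa} \leq Q_{\nu}(r) \leq \delta^{-\kappa}r^{\eta}$, so $r \geq \delta^{\eta/2}$. An interval of length $\delta/r$ contains at most $2/r$ points of $B$. Therefore
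\[
\delta^{\kappa}r_{C}^{\alpha} \leq Q_{\mu}(\delta/r) \leq 2\delta^{-\eta/2}/|B|,
\]
and so $|B|r_{C}^{\alpha} \leq 2\delta^{-3\eta/4}$. But $(\Pi)$ says that $(|B|r_{C}^{\alpha})^{\gamma} \geq \delta^{-\eta}$, so $|B|r_{C}^{\alpha} \geq \delta^{-\eta}$. This is a contradiction for small $\delta$. \qed

\section{Deducing Theorem \ref{t:ABC} from Proposition \ref{p:aux}}\label{s:ABC}

Since $\alpha < 1$, we may decrease $\beta,\gamma > 0$ so that $\alpha < \beta + \gamma \leq 1$. Put $\zeta := \beta + \gamma - \alpha$ and $\kappa := \gamma\zeta/5$. Let $\epsilon_{0}$ be given by Proposition \ref{p:aux} with $1 - \beta$ in place of $\alpha$, and set $\chi := \epsilon_{0}/4$. Assume that $C$ has no $\chi$-expanding point, and take $\lambda,\mu,\nu$ from Lemma \ref{l:fourier}. For $r \in [\delta,1]$,
\[
Q_{\mu}(r) \leq \delta^{-\chi}r^{\beta} \quad \text{and} \quad Q_{\nu}(r) \leq \delta^{-\chi}r^{\gamma} \leq Kr^{1 - \beta}, \quad \text{where } K := \delta^{\beta + \gamma - 1 - \chi}.
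\]
As $\Lambda$ is symmetric, we may apply Proposition \ref{p:aux} with the roles of $\lambda$ and $\mu$ exchanged. The resulting scale $r$ satisfies $\delta^{\kappa} \leq Q_{\nu}(r) \leq \delta^{-\kappa}r^{\gamma}$, so $r \geq \delta^{2\kappa/\gamma}$. By \eqref{e:concl} and \eqref{e:lambda},
\[
\delta^{1 - \beta - \gamma + 2\kappa} \leq \delta^{\kappa}/K \leq Q_{\lambda}(\delta/r) \leq 5(\delta/r)|A| \leq 5\delta^{1 - \alpha - 2\kappa/\gamma}.
\]
Since $2\kappa + 2\kappa/\gamma \leq 4\zeta/5$, this gives $\delta^{-\zeta/5} \leq 5$, which is false for small $\delta$. \qed

\begin{thebibliography}{99}

\bibitem{Be}
A.~S. Besicovitch.
\newblock On the density of the sum of two sequences of integers.
\newblock {\em J. London Math. Soc.}, 10:246--248, 1935.

\bibitem{Bo}
J.~Bourgain.
\newblock The discretized sum-product and projection theorems.
\newblock {\em J. Anal. Math.}, 112:193--236, 2010.

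\bibitem{DO}
C.~Demeter and W.~O'Regan.
\newblock Incidence estimates for quasi-product sets and applications.
\newblock arXiv:2511.15899, 2025.

\bibitem{DJ}
S.~Dyatlov and L.~Jin.
\newblock Dolgopyat's method and the fractal uncertainty principle.
\newblock {\em Anal. PDE}, 11(6):1457--1485, 2018.

\bibitem{Ma}
H.~B. Mann.
\newblock On the number of integers in the sum of two sets of positive integers.
\newblock {\em Pacific J. Math.}, 1(2):249--253, 1951.

\bibitem{OSW}
W.~O'Regan, P.~Shmerkin, and H.~Wang.
\newblock Simple proofs of discretised projection theorems.
\newblock arXiv:2511.21656, 2025.

\bibitem{O24}
T.~Orponen.
\newblock On the discretised $ABC$ sum-product problem.
\newblock {\em Trans. Amer. Math. Soc.}, 377(7):4647--4702, 2024.

\bibitem{O}
T.~Orponen.
\newblock Asymmetric sum-product theorems for Katz-Tao sets.
\newblock arXiv:2511.05091, 2025.

\bibitem{OdSS}
T.~Orponen, N.~de Saxc\'e, and P.~Shmerkin.
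\newblock On the Fourier decay of multiplicative convolutions.
\newblock arXiv:2309.03068, 2023.

\bibitem{OS}
T.~Orponen and P.~Shmerkin.
\newblock Projections, Furstenberg sets, and the $ABC$ sum-product problem.
\newblock {\em J. Amer. Math. Soc.}, 39(3):857--913, 2026.

\bibitem{OS2}
T.~Orponen and P.~Shmerkin.
\newblock Furstenberg-type estimates under mild non-concentration assumptions.
\newblock arXiv:2603.19171, 2026.

\bibitem{WW}
H.~Wang and S.~Wu.
\newblock Two-ends Furstenberg estimates in the plane.
\newblock arXiv:2509.21869, 2025.

\end{thebibliography}

\end{document}
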